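\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dv}{div}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[part]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{part}

\begin{document}

\title[Decay of the density excess]{Decay of the density excess and the structure of stable codimension 1 integral varifolds near a multiplicity $Q$ hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

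\begin{abstract}
Minter and Wickramasekera proved that a stable codimension 1 stationary integral varifold with no classical singularities of density $<Q$ is, near a multiplicity $Q$ hyperplane, a $Q$-valued graph of class generalised-$C^{1,\alpha}$. We give a short proof. It rests on one estimate: at points of density $\geq Q$, the amount by which the mass ratio exceeds $Q$ decays geometrically with the scale. This quantity refers to no plane or cone, so branch points and classical singularities are treated together. We need no frequency function, no regularity theory for general blow-ups, and no excess decay theorem relative to cones. Beyond textbook material we use only Almgren's Lipschitz approximation and the statement of Wickramasekera's sheeting theorem, both of which the original proof also uses.
\end{abstract}

\maketitle

\part{Introduction, the main theorem, and notation}
\setcounter{section}{1}

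Schoen and Simon \cite{SS} showed that a stable embedded minimal hypersurface with a small singular set splits into smooth graphs wherever it is close to a hyperplane. Wickramasekera \cite{Wic} obtained this sheeting theorem assuming, in place of a size bound, only that there are no classical singularities. Once classical singularities are admitted, branch points occur and sheeting fails. Minter and Wickramasekera \cite[Theorem A]{MW} found what replaces it. Near a multiplicity $Q$ hyperplane, if classical singularities of density $<Q$ are excluded, the varifold is a $Q$-valued graph with unique tangent cones. Their theorem gives uniqueness of planar tangent cones for area minimising hypersurfaces mod $2Q$, and it underlies the bound on the branch set in \cite{KMW}.

The proof in \cite{MW} has two large components. The first is a pair of $\epsilon$-regularity theorems near classical cones, one of them uniform as the cone flattens. These are obtained by adapting Sections 9--14 and 16 of \cite{Wic}. The second is a regularity theory for coarse blow-ups, based on a frequency function whose monotonicity has to be proved together with that regularity. Here we replace both components by Theorem~\ref{decay}, a decay estimate for the mass ratio.

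There are related results under other hypotheses. Excess decay for minimisers mod $2Q$ is studied in \cite{DHMSS}, and multiplicity 2 in any codimension in \cite{BKMW}. The works \cite{Bel,MX,WZ} treat stable immersions whose non-immersed set is assumed to be small. We use none of these.

\smallskip\noindent\textbf{Guide to the paper:} Theorem~\ref{main} is stated in Section~\ref{s:main}, and Part~\ref{known} lists the results we quote. Sections~\ref{s:drift}--\ref{s:end} prove the decay estimate, and Section~\ref{s:proof} deduces Theorem~\ref{main}. The appendix contains an example concerning the wording of the theorem.

\subsection{The class $\cS_Q$ and the main result: Theorem A}\label{s:main}

Fix integers $n,Q\geq2$. We write $X=(t,x)\in\R\times\R^n$ and $\pi(X)=x$, and identify $\R^n$ with $P=\{t=0\}$. Open balls are denoted $\bB_\rho(X)$ in $\R^{n+1}$ and $B_\rho(x)$ in $\R^n$, the centre being omitted when it is $0$.

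A \emph{classical cone} is a sum of at least three distinct half-hyperplanes, with positive integer multiplicities, whose boundaries are the same $(n-1)$-dimensional subspace. A point $Y$ is a \emph{classical singularity} of $V$ if, for some $\alpha\in(0,1)$, $\spt\|V\|$ near $Y$ is the union of at least three embedded $C^{1,\alpha}$ hypersurfaces-with-boundary that have a common boundary through $Y$, are otherwise disjoint, and include a pair meeting transversely along that boundary.

Call an integral $n$-varifold $V$ in an open subset of $\R^{n+1}$ \emph{admissible} if:
\begin{enumerate}
\item[$(\cS1)$] $V$ is stationary;
\item[$(\cS2)$] $\int_{\operatorname{reg}V}|A|^2\zeta^2\leq\int_{\operatorname{reg}V}|\nabla\zeta|^2$ for all $\zeta\in C^1_c(\Omega\cap\operatorname{reg}V)$, whenever $\Omega$ is a ball in which $\operatorname{sing}V$ has Hausdorff dimension $\leq n-7$ (is empty, if $n\leq6$);
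\item[$(\cS3)$] no classical singularity of $V$ has density $<Q$.
\end{enumerate}
The class $\cS_Q$ of \cite{MW} consists of the admissible varifolds of finite mass in $\bB_2$ with $0\in\spt\|V\|$. For Lipschitz $u=(u^1,\dots,u^Q)$ with $u^1\leq\dots\leq u^Q$, put $\mathbf v(u)=\sum_j|\graph u^j|$.

\begin{thmx}[{\cite[Theorem A]{MW}}]\label{main}
There are $\epsilon,\alpha\in(0,1)$ and $C<\infty$, depending only on $n$ and $Q$, with the following property. Let $V\in\cS_Q$ satisfy
\[
\frac{\|V\|(\bB_2)}{\omega_n2^n}<Q+\tfrac12,\qquad
Q-\tfrac12\leq\frac{\|V\|(\R\times B_1)}{\omega_n}<Q+\tfrac12,\qquad
E^2:=\int_{\R\times B_1}t^2\,d\|V\|<\epsilon,
\]
and let $U=(-1,1)\times B_{1/2}$. Then there are functions $u^1\leq\dots\leq u^Q$ on $B_{1/2}$ and a partition $B_{1/2}=\cR\cup\cC\cup\cB$ such that:
\begin{enumerate}
\item[(i)] $V=\mathbf v(u)$ in $U$, and $\sup|u|+\Lip u\leq CE$.
\item[(ii)] $\cC\cup\cB=\{u^1=u^Q\}=\pi(U\cap\{\Theta_V\geq Q\})=\pi(U\cap\{\Theta_V=Q\})$. On the open set $\cR$ the $u^j$ are smooth solutions of the minimal surface equation, and $V$ is regular over $\cR$.
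\item[(iii)] At each $Y\in U\cap\spt\|V\|$ over $\cC\cup\cB$ there is a unique tangent cone $\bC_Y$. It is a classical cone over $\cC$ and a multiplicity $Q$ hyperplane over $\cB$. For such $Y,Y'$ and $0<\rho\leq1/4$,
\begin{gather*}
\rho^{-n-2}\int_{(-1,1)\times B_\rho(\pi Y)}\dist^2(X-Y,\spt\|\bC_Y\|)\,d\|V\|\leq CE^2\rho^{2\alpha},\\
\dist_{\mathcal H}(\spt\|\bC_Y\|\cap\bB_1,\ \spt\|\bC_{Y'}\|\cap\bB_1)\leq CE|Y-Y'|^\alpha.
\end{gather*}
\item[(iv)] $u$ is generalised-$C^{1,\alpha}$, in the following sense.
\begin{enumerate}
\item[(a)] Near each $z\in\cC$, the set $\cC\cup\cB$ equals $\cC$ and is a $C^{1,\alpha}$ hypersurface, each $u^j$ is $C^{1,\alpha}$ up to it from either side, and $(u^1(z),z)$ is a $C^{1,\alpha}$ classical singularity of $V$.
\item[(b)] $u$ is differentiable on $\cR\cup\cB$, and $|Du(x)-Du(x')|\leq CE\rho^\alpha$ whenever $x,x'$ lie in a connected subset of $\cR\cup\cB$ of diameter $\rho$. The same holds with $\rho=|x-x'|$ whenever $x\in\cB$ and $x'\in\cR\cup\cB$.
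\item[(c)] $u$ is $C^1$ near a point of $\cC\cup\cB$ only if $u^1=u^Q$ near that point.
\end{enumerate}
\end{enumerate}
\end{thmx}

In particular, every singular point in $U$ has density $Q$, is the only point of $U\cap\spt\|V\|$ on its vertical line, and is either a classical singularity or a branch point (a singular point with a planar tangent cone).

\smallskip\noindent\textbf{Remark:} Our wording differs from that of \cite{MW} in three places. In each, the most literal reading of the original has a counterexample.
\begin{enumerate}
\item The cylinder is cut off at $|t|=1$, because adding to $Q|P|$ a tiny horizontal disc near a pole of $\bB_2$ preserves the hypotheses. A similar restriction is made in \cite{KMW}.
\item By (iv), the sets defined in \cite{MW} are $\cC_u=\cC$, $\cR_u=\cR\cup I$ and $\cB_u=\cB\setminus I$, where $I$ is the interior of $\{u^1=u^Q\}$. For the identities in \cite[Theorem A(i)]{MW} to hold, $I$ must be counted with the branch set, as $V=Q|P|$ shows. The proof in \cite{MW} counts it that way, and so do we.
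\item The definition of generalised-$C^{1,\alpha}$ in \cite{MW} asks that $Du$ be H\"older continuous on compact subsets of $\cR_u\cup\cB_u$. This cannot be required of pairs of points separated by $\cC$; see Appendix~\ref{app}. Statement (iv)(b) gives the estimate, with a uniform constant, when the segment between the points avoids $\cC$ and when one of them lies in $\cB$.
\end{enumerate}

\subsection{An outline of the proof, and its sources}

Let $K=\{\Theta_V\geq Q\}$, and let $\cD(Z,\rho)$ be the mass ratio of $\bB_\rho(Z)$ minus $Q$. We show that, on passing to a fixed smaller scale, $\cD$ at a point of $K$ falls to half of its supremum $S$ over nearby points of $K$. If this fails, there is a scale at which $V$ is conical up to an error $o(S)$ while $\cD$ is at least $S/2$. We then blow up twice.

First we divide the height by the height excess $E$. The limit is homogeneous of degree 1, and a mass computation gives $S=o(E^2)$. The limit is therefore homogeneous about every limit point of $K$, which forces it to consist of half-hyperplanes. Next we divide the angular deviation of the $2Q$ sheets by $\sqrt S$. All the bounds needed for this come directly from the monotonicity formula, because $S$ is a supremum over $K$. The second limit vanishes by reflection. A first variation identity then gives $\cD=o(S)$, a contradiction.

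Several ingredients are borrowed. Regularity through decay of the mass ratio goes back to Reifenberg \cite{Rei}, and the linearised monotonicity inequality to Hardt and Simon \cite{HS}. The test fields and the reflection argument in Sections~\ref{s:fine} and~\ref{s:end} are adapted from Simon \cite{Sim93}. Blowing up twice, with different weights for vertical and horizontal motion of the axis, is from \cite{Wic}. Choosing a nearly conical scale, and controlling the tilt along an axis by monotonicity at several points, are familiar from \cite{CN,NV}. The limit \eqref{weiss} is a Weiss energy \cite{Wei}.

What appears to be new is the use of $S$ as the only quantity to be improved. The field in Section~\ref{s:end} is also modified so that no graphical description is needed near the axis. Together these remove the induction on the number of distinct half-hyperplanes in \cite{Wic,MW}.

\subsection{Notation}

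We write $\mu=\|V\|$, $\nu$ for a unit normal, $\nabla$ for the tangential gradient, $t(Z)$ for the height of $Z$, and
\[
K=\{\Theta_V\geq Q\},\qquad \cD(Z,\rho)=\frac{\mu(\bB_\rho(Z))}{\omega_n\rho^n}-Q.
\]
Constants $c,C>0$ depend only on $n,Q$ unless stated otherwise. Fix $\chi(X)=\kappa(|X|^2)$, with $\kappa$ smooth and non-increasing, such that $\chi=1$ on $\bB_{1/2}$ and $\spt\chi\subset\bB_1$.

We say that $V$ is \emph{$\delta$-flat} in $\bB_\rho(Z)$ if $|t-t(Z)|\leq\delta\rho$ on $\spt\mu\cap\bB_\rho(Z)$ and $|\cD(Z,\sigma)|\leq1/4$ for $\rho/2\leq\sigma\leq\rho$. When we work in such a ball, the part of $V$ outside it is ignored.

\part{Previously known results}\label{known}
\setcounter{section}{2}\setcounter{subsection}{0}

\subsection{Standard facts}

The following hold for stationary integral varifolds; see \cite{Sim83}. The monotonicity formula reads
\begin{equation}\label{mono}
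\int_{\bB_\rho(Z)\setminus\bB_\sigma(Z)}\frac{|(X-Z)\cdot\nu|^2}{|X-Z|^{n+2}}\,d\mu=\omega_n\big(\cD(Z,\rho)-\cD(Z,\sigma)\big).
\end{equation}
So for $Z\in K$ the function $\cD(Z,\cdot)$ is non-negative and non-decreasing, and
\begin{equation}\label{radial}
\int_{\bB_\rho(Z)}|(X-Z)\cdot\nu|^2\,d\mu\leq\omega_n\rho^{n+2}\cD(Z,\rho).
\end{equation}
If $0\in K$, integrating over the level sets of $\chi$ gives
\begin{equation}\label{cake}
c\,\cD(0,\tfrac12)\leq\int\chi\,d\mu-Q\int_P\chi.
\end{equation}
Since $t$ is harmonic on $V$, for compactly supported Lipschitz $\zeta$ and $b\in\R$ we have
\begin{gather}
\int\zeta^2|\nabla t|^2\,d\mu\leq4\int t^2|\nabla\zeta|^2\,d\mu,\label{cacc}\\
\sup_{\spt\mu\cap\bB_\rho(Z)}|t-b|^2\leq C\rho^{-n}\int_{\bB_{2\rho}(Z)}|t-b|^2\,d\mu.\label{mvi}
\end{gather}
Under varifold convergence, supports converge locally in Hausdorff distance and density is upper semicontinuous. In a stationary cone, the points with density at least that of the vertex form a subspace along which the cone is translation invariant.

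By Allard's compactness theorem and the constancy theorem, varifolds that are $\delta_k$-flat in $\bB_1$, with $\delta_k\to0$, converge there to $Q|P|$. Conversely, varifolds converging to $Q|P|$ are eventually $\delta$-flat, for any $\delta>0$, in any fixed compactly contained ball centred on $P$.

\subsection{Lipschitz approximation and sheeting: Theorems B and C}

We state both results rescaled and specialised to flat varifolds. There is $\delta_0=\delta_0(n,Q)>0$ for which they hold, with $e^2=\int_{\bB_4}t^2\,d\mu$.

\begin{thmx}[{\cite[Corollary 3.11]{Alm}; see \cite[Theorem 5.1]{Wic}}]\label{lip}
Let $V$ be a stationary integral varifold, $\delta_0$-flat in $\bB_4$. There are functions $u^1\leq\dots\leq u^Q$ on $B_1$, with $\Lip u^j\leq1/2$ and $|u^j|\leq Ce$, and a measurable set $\Sigma\subset B_1$, such that $V=\mathbf v(u)$ over $B_1\setminus\Sigma$ and $\cL^n(\Sigma)+\mu(\pi^{-1}\Sigma)\leq Ce^2$.
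\end{thmx}

By \eqref{cacc}, $\int_{B_1}|Du|^2\leq Ce^2$. The area formula therefore gives
\begin{equation}\label{mass}
|\pi_\#\mu-Q\cL^n|(B_1)\leq Ce^2,\qquad\text{and in particular}\qquad\cD(0,1)\leq Ce^2.
\end{equation}

\begin{thmx}[{\cite[Theorem 3.3]{Wic}}]\label{sheet}
Let $V$ satisfy $(\cS1)$ and $(\cS2)$, have no classical singularities, and be $\delta_0$-flat in $\bB_4$. Then $V=\mathbf v(u)$ over $B_1$, where $u^1\leq\dots\leq u^Q$ are smooth solutions of the minimal surface equation with $|u^j|+|Du^j|\leq Ce$.
\end{thmx}

By $(\cS3)$, Theorem~\ref{sheet} applies to an admissible varifold in any sufficiently flat ball that misses $K$. This is our only use of $(\cS2)$ and $(\cS3)$. No quoted result describes $V$ near a point of $K$ as a graph.

\part{Proof of Theorem A}
\setcounter{section}{3}\setcounter{subsection}{0}

\subsection{The height excess changes slowly}\label{s:drift}

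Put
\[
h(Z,\rho)^2=\rho^{-n-2}\int\chi\Big(\frac{X-Z}\rho\Big)|t-t(Z)|^2\,d\mu.
\]

\begin{lemma}\label{drift}
If $Z\in K$ and $\rho/2\leq\sigma\leq\rho$, then $|h(Z,\rho)-h(Z,\sigma)|\leq C\cD(Z,\rho)^{1/2}$.
\end{lemma}

\begin{proof}
Take $Z=0$, $d=\cD(0,\rho)$ and $f=\chi t^2$. Then $h(\sigma)^2=\sigma^{-n}\int f(Y)\,d\mu$, where $Y=X/\sigma$. Stationarity, tested with $f(X/\sigma)X$, gives
\[
\sigma(h^2)'(\sigma)=-\sigma^{-n}\int(Y\cdot\nu)\,\big(\nu\cdot Df(Y)\big)\,d\mu.
\]
Now $|\nu\cdot Df(Y)|\leq C|Y\cdot\nu|+2\chi(Y)|t(Y)|$ on $\bB_1$. So \eqref{radial} gives $|\sigma(h^2)'|\leq C(d+\sqrt d\,h)$. If $d=0$, then $h$ is constant. Otherwise $|\sigma(\sqrt{h^2+d})'|\leq C\sqrt d$, and we integrate.
\end{proof}

\subsection{The decay estimate, and a nearly conical scale}

\begin{theorem}\label{decay}
There are $\theta,\delta_1\in(0,1/2)$, depending only on $n$ and $Q$, such that if $Z\in K$ and $V$ is admissible and $\delta_1$-flat in $\bB_{2\rho}(Z)$, then
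\[
\cD(Z,\theta\rho)\leq\tfrac12\sup\{\cD(Z',\rho):Z'\in K\cap\bB_\rho(Z)\}.
\]
\end{theorem}

The proof occupies the rest of this section and the next three. Suppose that for each $k\geq2$ the statement fails with $\theta=\delta_1=k^{-2k}$, for a varifold $V_k$ with $Z=0$ and $\rho=1$. Let $S_k$ be the supremum on the right. Then
\[
S_k/2<\cD_k(0,k^{-2k})\leq\cD_k(0,1)\leq S_k,
\]
so $S_k>0$. Across one of the $k$ intervals $[k^{-2i},k^{2-2i}]$, $1\leq i\leq k$, the function $\cD_k(0,\cdot)$ increases by at most $S_k/k$. Dilate $V_k$ so that this interval becomes $[1/k,k]$.

The new $V_k$ is admissible in $\bB_{2k}$, has $0\in K_k$, and has height at most $2/k$. Hence $V_k\to Q|P|$ locally in $\R^{n+1}$. Moreover,
\begin{align}
\cD_k(Z,\rho)&\leq S_k&&\text{for }Z\in K_k\cap\bB_k,\ \rho\leq k,\label{H1}\\
\cD_k(0,\rho)&\geq S_k/2&&\text{for }1/k\leq\rho\leq k,\label{H2}\\
\int_{\bB_R}|X\cdot\nu|^2\,d\mu_k&=o(S_k)&&\text{for every }R.\label{H3}
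\end{align}
For \eqref{H3}, use \eqref{mono} outside $\bB_{1/k}$ and \eqref{radial} inside it. These properties are invariant under rotations. Below, $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$ with all other parameters fixed, and we pass to subsequences freely.

\subsection{The coarse blow-up}\label{s:coarse}

After rotations tending to the identity, $P$ minimises $\int\chi\dist^2(X,P')\,d\mu_k$ among hyperplanes $P'$ through $0$. Thus
\begin{equation}\label{orth}
\int\chi\,t\,x\,d\mu_k=0.
\end{equation}
Put $E_k=h_k(0,1)$, so that $E_k\to0$. By \eqref{H2} and \eqref{mass},
\[
0<S_k\leq2\cD_k(0,\tfrac18)\leq CE_k^2.
\]
Lemma~\ref{drift}, \eqref{H1} and \eqref{mvi} then give $|t|\leq C_RE_k$ on $\spt\mu_k\cap\bB_R$, for every $R$ and all large $k$.

Apply Theorem~\ref{lip} on larger and larger balls. The approximations $u_k$ satisfy $u_k/E_k\to v$, locally strongly in $L^2$ and weakly in $W^{1,2}$, for some $v\in W^{1,2}_{\rm loc}(\R^n;\R^Q)$ with $v^1\leq\dots\leq v^Q$. Approximations on different balls agree off sets of vanishing measure, so they give the same limit. The exceptional sets have mass $O(E_k^2)$. Hence, for $\zeta\in C_c(\R^{n+1})$,
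\begin{equation}\label{conv}
E_k^{-1}\int t\zeta\,d\mu_k\to\int_P\zeta\sum_jv^j,\qquad E_k^{-2}\int t^2\zeta\,d\mu_k\to\int_P\zeta|v|^2.
\end{equation}
In particular $\int_P\chi|v|^2=1$, so $v\not\equiv0$. The identity $\int\nabla t\cdot\nabla\zeta\,d\mu_k=0$, with $\zeta$ independent of $t$ near $P$, shows in the limit that $\sum_jv^j$ is harmonic.

We may assume that $K_k$ converges to a closed set $\Gamma_v\subset P$ containing $0$. This means that each point of $\Gamma_v$ is a limit of points $Z_k\in K_k$, and that each compact set missing $\Gamma_v$ eventually misses $K_k$. Off $\Gamma_v$, Theorem~\ref{sheet} shows that $V_k$ consists of $Q$ smooth minimal graphs. Divided by $E_k$, these converge smoothly to $v$, which is therefore harmonic off $\Gamma_v$.

On the graph of $u_k^j$ we have
\[
(X-Z)\cdot\nu=\frac{u_k^j-t(Z)-(x-\pi Z)\cdot Du_k^j}{\sqrt{1+|Du_k^j|^2}}.
\]
So \eqref{H3} and weak lower semicontinuity give $v=x\cdot Dv$. That is, $v$ is homogeneous of degree 1. The harmonic function $\sum_jv^j$ is then linear, and \eqref{orth} forces $\sum_jv^j=0$.

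Now let $Z_k\in K_k$ tend to $z\in\Gamma_v$, and let $b$ be any subsequential limit of the bounded sequence $t(Z_k)/E_k$. In the same way, \eqref{radial} and \eqref{H1} give, for all $\rho>0$,
\begin{equation}\label{HS}
\sum_j\int_{B_\rho(z)}|v^j-b-(x-z)\cdot Dv^j|^2\leq C\rho^{n+2}\limsup_k\frac{S_k}{E_k^2}\leq C\rho^{n+2}.
\end{equation}
Averaging the components gives $b^2\leq C\rho^2$. Hence $b=0$, and $t(Z_k)=o(E_k)$.

\begin{lemma}\label{small}
$S_k=o(E_k^2)$.
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,\Gamma_v)$. By \eqref{HS}, $v$ vanishes at every Lebesgue point of $(v,Dv)$ in $\Gamma_v$. So $v=0$ and $Dv=0$ a.e.\ on $\Gamma_v$.

Let $x_0\notin\Gamma_v$, and let $z\in\Gamma_v$ be a nearest point. The function $v-(x-z)\cdot Dv$ is harmonic in $B_{d(x_0)}(x_0)$. The mean value property and \eqref{HS} bound its value at $x_0$ by $Cd(x_0)$. Thus $|v|\leq d\,(C+|Dv|)$ off $\Gamma_v$, and
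\begin{equation}\label{hardy}
\rho^{-2}\int_{B_2\cap\{d<\rho\}}|v|^2\leq\int_{B_2\cap\{0<d<\rho\}}(C+|Dv|)^2\longrightarrow0\qquad\text{as }\rho\to0.
\end{equation}
Test $\Delta v=0$ with $\chi v\min\{1,(d/\rho-1)^+\}$ and let $\rho\to0$. By \eqref{hardy} and homogeneity,
\begin{equation}\label{parts}
\int_P\chi|Dv|^2=-\int_P\sum_jv^jDv^j\cdot D\chi=-2\int_P\kappa'(|x|^2)|v|^2.
\end{equation}

Restrict $\mu_k$ to $\bB_4$ and put $m_k=\pi_\#\mu_k-Q\cL^n$. Taylor expansion of $\kappa$ gives
\[
\int\chi\,d\mu_k-Q\int_P\chi=\int_P\chi\,dm_k+\int t^2\kappa'(|x|^2)\,d\mu_k+O(E_k^4).
\]
Fix $\rho<1/16$. On $B_1\cap\{d\geq\rho\}$, smooth convergence shows that the density of $m_k/E_k^2$ tends uniformly to $\frac12|Dv|^2$. Cover $B_1\cap\{d<\rho\}$ by balls $B_{2\rho}(z_l)$, where $\{z_l\}$ is a maximal $\rho$-separated subset of $\Gamma_v\cap B_{3/2}$. Applying \eqref{mass} in the balls $\bB_{8\rho}(z_l)$, which have bounded overlap, we get
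\[
\limsup_kE_k^{-2}|m_k|(B_1\cap\{d<\rho\})\leq C\rho^{-2}\int_{B_2\cap\{d<8\rho\}}|v|^2.
\]
The right side tends to $0$ with $\rho$, by \eqref{hardy}. Therefore, by \eqref{conv} and \eqref{parts},
\begin{equation}\label{weiss}
E_k^{-2}\Big(\int\chi\,d\mu_k-Q\int_P\chi\Big)\longrightarrow\int_P\Big(\tfrac12\chi|Dv|^2+\kappa'(|x|^2)|v|^2\Big)=0.
\end{equation}
The lemma follows from \eqref{cake} and \eqref{H2}.
\end{proof}

\begin{lemma}\label{book}
$\Gamma_v$ is an $(n-1)$-dimensional subspace $L$ of $P$, and $v$ is invariant along $L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{small} and \eqref{HS}, $v=(x-z)\cdot Dv$ for every $z\in\Gamma_v$. Since also $v=x\cdot Dv$, the function $v$ is invariant along the span $L$ of $\Gamma_v$.

Suppose $v$ were harmonic near some point of $L$. By invariance it would be harmonic near $0$, and hence linear. Ordered linear functions with sum zero vanish, so $v\equiv0$, which is false. This shows that $\Gamma_v=L$. It excludes $\dim L=n$, when $v$ would be constant. It also excludes $\dim L\leq n-2$, when $L$ has zero capacity and is removable for $W^{1,2}$ harmonic functions.
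\end{proof}

Write $x=(s,y)$ with $L=\{t=s=0\}$. Then $v^j=a_j|s|$ for $s>0$ and $v^j=a_{Q+j}|s|$ for $s<0$. The vector $a\in\R^{2Q}$ is non-zero. Since $\sum_jv^j=0$, it is orthogonal to $\iota=(1,\dots,1,-1,\dots,-1)$, which has $Q$ entries of each sign.

\subsection{The fine blow-up}\label{s:fine}

Choose $Z_k^1,\dots,Z_k^{n-1}\in K_k$ converging to a basis $z^1,\dots,z^{n-1}$ of $L$. Their heights are $o(E_k)$. Hence there are rotations, tending to the identity and moving the vertical unit vector by $o(E_k)$, that carry their span to $L$. Apply these rotations, so that $Z_k^i\in L$. They change $t$ by $o(E_k)$ on bounded sets. They therefore preserve \eqref{conv}, and also the convergence of $t/E_k$ to $v^j$ on the sheets away from $L$.

Write $X=(\xi,y)$ with $\xi=(t,s)$ and $r=|\xi|$, and let $\nu_y$ be the component of $\nu$ along $L$. Let $Z_k=(\xi_k,y_k)\in K_k$ be any bounded sequence. Since $Z_k\cdot\nu=X\cdot\nu-(X-Z_k)\cdot\nu$, \eqref{radial} and \eqref{H1} give $\int_{\bB_R}|Z_k\cdot\nu|^2\,d\mu_k=O(S_k)$. Applied to the $Z_k^i$, this controls $\nu_y$. Subtracting the $y$-components from $X\cdot\nu$ and $Z_k\cdot\nu$, we obtain
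\begin{equation}\label{tilt}
\int_{\bB_R}\big(|\nu_y|^2+|\xi\cdot\nu|^2+|\xi_k\cdot\nu|^2\big)\,d\mu_k=O(S_k).
\end{equation}

For a vector $e=(e^1,e^2)$ in the $\xi$-plane put $|e|_k=|e^1|+E_k|e^2|$. We have $|e\cdot\nu|\leq|e^1|+|e^2||\nabla t|$ and $|v|\leq|a||s|$. So \eqref{cacc} and \eqref{conv} show that, for fixed $0<\rho\leq R$ and large $k$,
\begin{equation}\label{strip}
\int_{\bB_R\cap\{r<\rho\}}|e\cdot\nu|^2\,d\mu_k\leq C_R\,\rho\,|e|_k^2\qquad\text{for all }e.
\end{equation}

\smallskip\noindent\textbf{Step 1: construction.}
Use polar coordinates $\xi=re_r$, where $e_r=(\sin\varphi,\cos\varphi)$ and $e_\varphi=(\cos\varphi,-\sin\varphi)$. Let $H=\{(r,y):r>0\}$, and identify $\partial H$ with $L$. Over any compact subset of $H$, $V_k$ eventually consists of $2Q$ sheets $\varphi=\varphi_k^j(r,y)$, converging smoothly to $0$ for $j\leq Q$ and to the opposite angle for $j>Q$. On each sheet the area element, the normal and the minimal surface equation are
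\[
W=\sqrt{1+r^2|D\varphi|^2},\qquad\nu=W^{-1}(e_\varphi-r\varphi_re_r-rD_y\varphi),\qquad\dv(r^2W^{-1}D\varphi)=0.
\]
By \eqref{tilt}, $\int|D\varphi_k^j|^2=O(S_k)$ on compact subsets of $H$. Put $\bar\varphi_k^j=\varphi_k^j(1,0)$. By interior estimates,
\[
S_k^{-1/2}\,r\,(\varphi_k^j-\bar\varphi_k^j)\longrightarrow w^j\qquad\text{smoothly on compact subsets of }H.
\]
The limit satisfies $\dv(r^2D(w^j/r))=0$, which says that $w^j$ is harmonic. Also $w(1,0)=0$. Put $n_k^j=e_\varphi(\bar\varphi_k^j)$. On the $j$th sheet, locally uniformly in $H$,
\begin{equation}\label{limits}
\frac{\xi\cdot\nu}{\sqrt{S_k}}\to w^j-rw^j_r,\qquad\frac{\nu_y}{\sqrt{S_k}}\to-D_yw^j,\qquad\nu=n_k^j+O(\sqrt{S_k}),\qquad W=1+O(S_k).
\end{equation}
By \eqref{H3}, $w$ is homogeneous of degree 1. By \eqref{tilt}, $D_yw$ is square integrable on bounded subsets of $H$.

Define $N_k:\R^2\to\R^{2Q}$ by $N_ke=(e\cdot n_k^j)_j$. Since $\sin\bar\varphi_k^j=E_k(a_j+o(1))$,
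\begin{equation}\label{N}
N_k(1,0)\to\iota,\qquad N_k(0,E_k^{-1})\to-a.
\end{equation}
As $\iota$ and $a$ are independent, $|N_ke|$ is comparable to $|e|_k$, uniformly for large $k$. Let $\Lambda=\operatorname{span}\{\iota,a\}$.

\smallskip\noindent\textbf{Step 2: boundary values.}
Let $z=(0,y_0)\in L$, and let $Z_k=(\xi_k,y_k)\in K_k$ tend to $z$. On compact parts of the $j$th sheet, $\xi_k\cdot\nu=\xi_k\cdot n_k^j+o(\sqrt{S_k})$. So $N_k\xi_k/\sqrt{S_k}$ is bounded, by \eqref{tilt}. Any subsequential limit $b$ lies in $\Lambda$, by \eqref{N}. Passing to the limit in \eqref{radial} at $Z_k$, using \eqref{H1} and \eqref{limits}, gives
\[
\int_{H\cap B_\rho(z)}|w-b-rw_r-(y-y_0)\cdot D_yw|^2\leq C\rho^{n+2}\qquad\text{for all }\rho>0.
\]
The function inside the square is harmonic. The mean value property on the ball of radius $r$ about $(r,y_0)$ yields $|w-b-rw_r|\leq Cr$ at $(r,y_0)$. Thus $|\partial_r((w-b)/r)|\leq C/r$ there. Integrating from $r=1$, we find
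\[
r^{-1}|w(r,y_0)-b|+|w_r(r,y_0)|\leq2|w_r(1,y_0)|+C(1+|\log r|).
\]
Consequently $w$ is continuous on $\overline H$, is in $W^{1,2}$ on bounded sets, and
\begin{equation}\label{trace}
w(z)=\lim_kS_k^{-1/2}N_k\xi_k\in\Lambda.
\end{equation}
Taking $Z_k=Z_k^i$, for which $\xi_k=0$, gives $w(z^i)=0$ for each $i$.

\smallskip\noindent\textbf{Step 3: $w\equiv0$.}
If $\lambda\perp\Lambda$, then $\lambda\cdot w$ vanishes on $L$. Its odd reflection is harmonic and homogeneous of degree 1, so $\lambda\cdot w$ is a multiple of $r$.

Next let $e_k=(1,0)$ or $e_k=(0,E_k^{-1})$, and let $\lambda=\lim N_ke_k$, which is $\iota$ or $-a$. Then $|e_k|_k=1$, and $|e_k|\sqrt{S_k}\to0$ by Lemma~\ref{small}. Let $\eta\in C_c^\infty(\overline H)$ be independent of $r$ near $L$, with $\int_L\eta=0$. Stationarity, tested with $\eta(r,y)e_k$, says that
\[
\int\Big(\eta_r\,e_k\cdot e_r-(e_k\cdot\nu)\big(\eta_r\,e_r\cdot\nu+D_y\eta\cdot\nu_y\big)\Big)\,d\mu_k=0.
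\]
Fix $\rho$ so small that $\eta_r=0$ for $r\leq\rho$. By \eqref{tilt} and \eqref{strip}, the region $\{r<\rho\}$ contributes at most $C'\sqrt{\rho S_k}$, with $C'$ independent of $\rho$. On the part of the $j$th sheet where $r\geq\rho$, put $c_k^j=e_k\cdot e_r(\bar\varphi_k^j)$. Since $|e_k|S_k=o(\sqrt{S_k})$, we have there
\begin{gather*}
W\,e_k\cdot e_r=c_k^j+\sqrt{S_k}\,\lambda^jw^j/r+o(\sqrt{S_k}),\qquad e_k\cdot\nu=\lambda^j+o(1),\\
e_r\cdot\nu=\sqrt{S_k}\,(w^j/r-w^j_r)+o(\sqrt{S_k}).
\end{gather*}
With \eqref{limits}, this shows that $W$ times the integrand equals
\[
c_k^j\eta_r+\sqrt{S_k}\,\lambda^jDw^j\cdot D\eta+o(\sqrt{S_k}).
\]
The first term integrates to $-c_k^j\int_L\eta=0$. Divide by $\sqrt{S_k}$, let $k\to\infty$, and then let $\rho\to0$. We obtain $\int_HD(\lambda\cdot w)\cdot D\eta=0$.

Since $\int_HDr\cdot D\eta=-\int_L\eta$, there is a constant $c_0$ such that $g=\lambda\cdot w-c_0r$ satisfies $\int_HDg\cdot D\eta=0$ without the constraint $\int_L\eta=0$. By density in $W^{1,2}$, this holds for all $\eta\in C_c^\infty(\overline H)$. So the even reflection of $g$ is harmonic. Being homogeneous of degree 1 and even, it is a linear function of $y$. It vanishes at each $z^i$, so $g=0$.

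Every component of $w$ is thus a multiple of $r$. As $w(1,0)=0$, we conclude that $w\equiv0$.

\subsection{Completion of the proof of Theorem~\ref{decay}}\label{s:end}

We first show that
\begin{equation}\label{noncon}
\int_{\bB_3}|\xi\cdot\nu|^2\,d\mu_k=o(S_k).
\end{equation}
Fix a small $\rho>0$. The region $\{r\geq\rho\}$ contributes $o(S_k)$, by \eqref{limits} and $w=0$. Take a maximal $\rho$-separated subset of $L\cap\bB_3$. It has at most $C\rho^{1-n}$ points. Approximate each by points $Z_k=(\xi_k,y_k)\in K_k$. For large $k$ the resulting balls $\bB_{3\rho}(Z_k)$ cover $\bB_3\cap\{r<\rho\}$ with bounded overlap, and on each of them
\[
|\xi\cdot\nu|\leq|(X-Z_k)\cdot\nu|+3\rho|\nu_y|+|\xi_k\cdot\nu|.
\]
We square, integrate and sum over the balls. The first term contributes at most $C\rho^3S_k$, by \eqref{radial} and \eqref{H1}. The second contributes at most $C'\rho^2S_k$, by \eqref{tilt}, with $C'$ independent of $\rho$. The third contributes $o(S_k)$, by \eqref{strip} with radius $4$, because \eqref{trace} and $w=0$ give $|\xi_k|_k=o(\sqrt{S_k})$. Letting $\rho\to0$ proves \eqref{noncon}.

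Let $\gamma(r)$ be a smooth non-negative cut-off, equal to $1$ for $r\leq1$ and to $0$ for $r\geq2$. Put
\[
G(X)=\gamma(r)\int_0^1\chi(\tau\xi,y)\,d\tau\geq0.
\]
This is a smooth function of $r^2$ and $y$, supported in $\bB_3$, so $|\nu\cdot DG|\leq C(|\xi\cdot\nu|+|\nu_y|)$. Also $(rG)_r=\chi-F$, where $F=F(r,y)$ is supported in $\{1\leq r\leq2\}$. Integrating over $H$ gives $\int_HF=\int_H\chi=\frac12\int_P\chi$. The tangential divergence of the field $G\cdot(\xi,0)$ is
\[
\chi-F+G|\nu_y|^2-(\xi\cdot\nu)(\nu\cdot DG).
\]
By stationarity, \eqref{tilt} and \eqref{noncon},
\[
\int\chi\,d\mu_k\leq\int F\,d\mu_k+o(S_k).
\]
On the support of $F$ there are $2Q$ sheets, and $W=1+o(S_k)$ on each because $w=0$. Hence $\int F\,d\mu_k=Q\int_P\chi+o(S_k)$. Now \eqref{cake} gives $\cD_k(0,\frac12)=o(S_k)$, contradicting \eqref{H2}. This proves Theorem~\ref{decay}.\qed

\subsection{Proof of Theorem A}\label{s:proof}

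Along any sequence of varifolds satisfying the hypotheses with $E\to0$, a subsequence converges in $\R\times B_1$ to $q|P|$ for an integer $q$. The mass over $B_1$ in $\{|t|\geq\tau\}$ is at most $E^2/\tau^2$, and the limit in $\bB_2$ gives no mass to $\{0\}\times\partial B_1$. So $\|V\|(\R\times B_1)\to q\omega_n$, and $q=Q$. We may therefore take $V$ as close to $Q|P|$ as we wish by choosing $\epsilon$ small. From now on restrict $V$ to $(-1,1)\times B_{15/16}$. By \eqref{mvi}, $|t|\leq CE$ on its support.

\smallskip\noindent\textbf{Step 1: iteration.}
Put $\rho_i=\theta^i/100$, $\sigma_0=7/8$ and $\sigma_{i+1}=\sigma_i-\rho_i>3/4$. For small $\epsilon$, $V$ is $\delta_0$-flat in $\bB_{4\rho_0}(Z)$ for every $Z\in K$ with $|\pi Z|<\sigma_0$. So \eqref{mass} gives the case $i=0$ of the claim
\[
\cD(Z,\rho_i)\leq2^{-i}C_0E^2\qquad\text{for }Z\in K\text{ with }|\pi Z|<\sigma_i.
\]
Assume the claim up to $i$, and let $Z\in K$ with $|\pi Z|<\sigma_{i+1}$. Summing Lemma~\ref{drift} over dyadic radii gives $h(Z,\rho)\leq CE$ for $\rho_i\leq\rho\leq\rho_0$, with $C$ independent of $i$. By \eqref{mvi}, and the global height bound for $\rho\geq\rho_0/4$, we get $|t-t(Z)|\leq CE\rho$ on $\spt\mu\cap\bB_\rho(Z)$ for all $\rho\geq\rho_i$. By monotonicity, $0\leq\cD(Z,\rho)\leq1/4$ for $\rho\leq4\rho_0$. So $V$ is $\delta_1$-flat in $\bB_{2\rho_i}(Z)$ if $\epsilon$ is small, and Theorem~\ref{decay} gives the claim for $i+1$.

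Define $\beta\in(0,1/2)$ by $\theta^{2\beta}=1/2$. We have shown that, for $Z\in K$ with $|\pi Z|\leq3/4$,
\begin{align}
\cD(Z,\rho)&\leq CE^2\rho^{2\beta}&&\text{for }\rho\leq\rho_0,\label{rate}\\
|t-t(Z)|&\leq CE|x-\pi Z|&&\text{for }(t,x)\in\spt\mu.\label{cone}
\end{align}
For \eqref{cone}, we first get the bound $CE|X-Z|$ and then absorb its vertical part. In particular $\Theta_V(Z)=Q$, and $Z$ is the only point of $\spt\mu$ over $\pi Z$.

\smallskip\noindent\textbf{Step 2: the graph.}
Let $\Gamma=\pi(K)\cap\overline B_{3/4}$. For $x\in B_{5/8}\setminus\Gamma$ put $d=\min\{\dist(x,\Gamma),\rho_0\}$. If $d<\rho_0$, choose $Z\in K$ with $|x-\pi Z|=d$ and put $X_0=(t(Z),x)$. Otherwise put $X_0=(0,x)$.

In the first case $V$ is $CE$-flat in $\bB_{4d}(Z)$. So in either case, for small $\epsilon$, it is $\delta_0$-flat in $\bB_d(X_0)$, with $|t-t(X_0)|\leq CEd$ on the support. This ball misses $K$, and it contains all of $\spt\mu$ over $B_{d/4}(x)$. Theorem~\ref{sheet} thus gives smooth minimal graphs $u^1\leq\dots\leq u^Q$ over $B_{5/8}\setminus\Gamma$ with $|Du|\leq CE$.

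Set $u^j(\pi Z)=t(Z)$ for $Z\in K$ over $B_{5/8}$. On a segment missing $\Gamma$ we use the gradient bound, and on a segment meeting $\Gamma$ we use \eqref{cone}. This gives $\Lip u\leq CE$. Since $\Theta_V=Q$ on $K$, we have $V=\mathbf v(u)$ over $B_{5/8}$, and $\Gamma=\{u^1=u^Q\}$ there. Off $\Gamma$, two sheets locally either coincide or are disjoint, by the strong maximum principle. This proves (i) and (ii), with $\cR=B_{1/2}\setminus\Gamma$.

\smallskip\noindent\textbf{Step 3: tangent cones.}
Let $z=\pi Z\in\Gamma\cap B_{9/16}$ and $u_{z,\rho}(x)=\rho^{-1}(u(z+\rho x)-u(z))$. By \eqref{radial} and \eqref{rate}, for $\rho\leq\rho_0/2$,
\[
\|\rho\,\partial_\rho u_{z,\rho}\|_{L^2(B_1)}^2=\rho^{-n-2}\int_{B_\rho(z)}|u-u(z)-(x-z)\cdot Du|^2\leq CE^2\rho^{2\beta}.
\]
So $u_{z,\rho}$ converges in $L^2(B_1)$, at rate $CE\rho^\beta$, to a function $\psi_z$ that is homogeneous of degree 1, with $\Lip\psi_z\leq CE$. Interpolating with the Lipschitz bound gives, with $\alpha=2\beta/(n+2)$,
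\begin{equation}\label{taylor}
|u(x)-u(z)-\psi_z(x-z)|\leq CE|x-z|^{1+\alpha}\qquad\text{for }x\in B_{5/8}.
\end{equation}

Let $\bC$ be a tangent cone at $Z$. Its support is the union of the graphs of the $\psi_z^j$. The set $T=\{\Theta_{\bC}\geq Q\}$ is a subspace along which $\bC$ is invariant. Put $L_z=\pi(T)$, which has the same dimension. The rescalings of $K$ accumulate only on $T$. Hence, off $L_z$, the corresponding $u_{z,\rho}^j$ are minimal graphs and converge smoothly. It follows that off $L_z$ the $\psi_z^j$ solve the minimal surface equation, $\bC=\mathbf v(\psi_z)$, and $\psi_z^1<\psi_z^Q$.

If $\dim T\leq n-2$, the Lipschitz functions $\psi_z^j$ are weak solutions across $L_z$. They are then smooth, hence linear, hence equal because they are ordered. This contradicts $\psi_z^1<\psi_z^Q$. Two cases remain.
\begin{itemize}
\item $\dim T=n$. The $\psi_z^j$ are one linear function, and $\bC=Q|T|$.
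\item $\dim T=n-1$. Each $\psi_z^j$ is linear on either side of $L_z$, the difference $\psi_z^Q-\psi_z^1$ vanishes exactly on $L_z$, and $\bC$ is a classical cone.
\end{itemize}
In both cases $\bC=\mathbf v(\psi_z)$, so the tangent cone is unique. Let $\cB$ and $\cC$ be the sets of $z\in\Gamma\cap B_{1/2}$ in the first and second case respectively. The first estimate in (iii) follows from \eqref{taylor} for $\rho\leq1/8$, and from the height bound otherwise.

The second estimate in (iii) follows from
\begin{equation}\label{holder}
\sup_{B_1}|\psi_z-\psi_{z'}|\leq CE|z-z'|^\alpha\qquad\text{for }z,z'\in\Gamma\cap B_{9/16}.
\end{equation}
To prove this, put $e=z'-z$ and $b=u(z')-u(z)$. We may assume $|e|\leq1/100$. Write $\simeq$ for equality up to $CE|e|^{1+\alpha}$. By \eqref{taylor} and homogeneity, for $|x|\leq2|e|$,
\[
\psi_z(x)\simeq b+\psi_{z'}(x-e),\qquad\psi_z(x)=\tfrac12\psi_z(2x)\simeq\tfrac b2+\psi_{z'}(x-\tfrac e2).
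\]
Comparing the two right sides at $x+e/2$ gives $\psi_{z'}(x)\simeq\frac b2+\psi_{z'}(x-\frac e2)\simeq\psi_z(x)$ for $|x|\leq|e|$. This is \eqref{holder}.

\smallskip\noindent\textbf{Step 4: the gradient.}
Let $\Pi_z^j$ be the set of the (at most two) gradients of $\psi_z^j$. Any half of $B_1$ contains a ball of radius $1/4$ missing a given hyperplane. So, by \eqref{holder}, each element of $\Pi_{z'}^j$ is within $CE|z-z'|^\alpha$ of $\Pi_z^j$.

Let $x\in\cR$ with $d=\dist(x,\Gamma)<1/16$, and let $z\in\Gamma$ be a nearest point. The function $u^j(z)+\psi_z^j(\cdot-z)$ is the maximum or the minimum of two affine functions. Let $\ell$ be one that attains it at $x$. By \eqref{taylor}, for a suitable sign,
\[
\pm(u^j-\ell)+CEd^{1+\alpha}\geq0\quad\text{on }B_d(x),
\]
and the left side is at most $2CEd^{1+\alpha}$ at $x$. It solves the minimal surface equation of $u^j$ with the coefficients frozen as functions of position. This is a uniformly elliptic linear equation whose coefficients have scale-invariant interior bounds. Harnack's inequality and Schauder estimates give
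\begin{equation}\label{hess}
|Du^j(x)-D\ell|+d\,|D^2u^j(x)|\leq CEd^\alpha.
\end{equation}
If $d\geq1/16$, we simply have $|D^2u(x)|\leq CE$. At $x\in\cB$, \eqref{taylor} shows that $u$ is differentiable, with $\Pi_x^j=\{Du^j(x)\}$. Combining these facts,
\begin{equation}\label{slopes}
\dist(Du^j(x),\Pi_z^j)\leq CE|x-z|^\alpha\qquad\text{for }x\in\cR\cup\cB,\ z\in\Gamma\cap B_{9/16}.
\end{equation}
Taking $z\in\cB$ gives the last assertion of (iv)(b). It also shows that $Du$ is continuous on $\cR\cup\cB$.

Let $J\subset\cR\cup\cB$ be connected, of diameter $\rho$. We may assume $\rho\leq1/100$. If $\dist(J,\Gamma)\geq2\rho$, the Hessian bound on segments shows that $Du$ oscillates by at most $CE\rho^\alpha$ on $J$. Otherwise \eqref{slopes} places the connected set $Du^j(J)$ in the union of two balls of radius $CE\rho^\alpha$, with the same conclusion. This proves (iv)(b).

\smallskip\noindent\textbf{Step 5: classical singularities.}
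Put $f=u^Q-u^1$ and $f_z=\psi_z^Q-\psi_z^1$. Fix $z_0\in\cC$; constants may now depend on $V$ and $z_0$. We have $f_{z_0}\geq2c\dist(\cdot,L_{z_0})$ for some $c>0$. By \eqref{holder}, every $z\in\Gamma$ near $z_0$ lies in $\cC$, has $L_z$ close to $L_{z_0}$, and satisfies $f_z\geq c\dist(\cdot,L_z)$. For two such points $z,z'$, evaluating \eqref{holder} on $L_{z'}$ and \eqref{taylor} at $z'$ gives
\begin{equation}\label{axes}
\dist_{\mathcal H}(L_z\cap B_1,L_{z'}\cap B_1)\leq C|z-z'|^\alpha,\qquad\dist(z'-z,L_z)\leq C|z-z'|^{1+\alpha}.
\end{equation}

Use coordinates $(s,y)$ centred at $z_0$ with $L_{z_0}=\{s=0\}$, and take $\rho$ small. By \eqref{axes}, each segment $[-\rho,\rho]\times\{y\}$ with $|y|<\rho$ meets $\Gamma$ at most once. It also meets $\Gamma$ at least once. Indeed, \eqref{taylor} gives $f(\pm\rho,y)-f(0,y)\geq c\rho$. On a segment missing $\Gamma$, the derivative $f_s$ would therefore take values $\geq c$ and $\leq-c$, contrary to (iv)(b). So $\Gamma$ is a graph over $L_{z_0}$ near $z_0$. By \eqref{axes} this graph is $C^{1,\alpha}$, with tangent planes $L_z$.

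Two points on one side of this graph are joined, within that side, by a path of diameter comparable to their distance. So (iv)(b) makes each $u^j$ of class $C^{1,\alpha}$ up to $\Gamma$ from either side. On each side, two sheets either coincide or are disjoint. The top and bottom sheets meet transversely, since $f_z>0$ off $L_z$. This proves (iv)(a).

Finally, suppose $u$ is $C^1$ near a point of $\Gamma\cap B_{1/2}$ that is not interior to $\Gamma$. Then some small ball in $\cR$ touches $\Gamma$ at a point $z$ near which $u$ is $C^1$. As $f$ has a minimum at $z$, we have $Df(z)=0$. Let $\delta$ be the distance to the boundary of the ball. In the ball, $f$ is positive and solves a uniformly elliptic linear equation with no zeroth order term. Its first order coefficients are bounded by $C|D^2u|\leq C\delta^{\alpha-1}$, by \eqref{hess}. So $\delta+\delta^{1+\alpha/2}$ is a subsolution near the boundary, and Hopf's comparison argument gives $Df(z)\neq0$. This contradiction proves (iv)(c) and completes the proof of Theorem~\ref{main}.\qed

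\appendix
\section{The gradient can jump across $\cC$ near a branch point}\label{app}

This example is not used in the proof. Take $n=2$ and $Q=4$. Near $x_1=0$ define odd analytic functions by $\phi_1(x_1)=x_1$ and $\sin(\phi_2/2)=\sqrt2\sin(\phi_1/2)$, so that $2\cos\phi_1=1+\cos\phi_2$. By the Cauchy--Kovalevskaya theorem, the minimal surface equation has analytic solutions $f_i$ near $0$ with $f_i(x_1,0)=0$ and $\partial_2f_i(x_1,0)=\tan\phi_i(x_1)$. By uniqueness $f_i$ is odd in $x_1$. Hence $f_i=x_1x_2g_i$ with $g_i$ analytic and $g_i(0)\neq0$.

Let $V$ consist of the graphs of $f_1,f_1,-f_1,-f_1$ over $\{x_2>0\}$ and of $f_2,0,0,-f_2$ over $\{x_2<0\}$. The conormals along the $x_1$-axis sum to zero, because $4\cos\phi_1=2+2\cos\phi_2$. So $V$ is stationary. Its singular set is the union of the two axes, where the density is $4$. Its regular part consists of disjoint minimal graphs, and so is stable. A large dilation of $V$ therefore satisfies the hypotheses of Theorem~\ref{main}.

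The origin lies in $\cB$, and points off the axes lie in $\cR$. Across the $x_1$-axis, $Du$ jumps by an amount comparable to $|x_1|$, even as an unordered $4$-tuple. So $Du$ is not H\"older continuous, for any exponent, on the compact subset $\{0\}\cup\{(1/k,\pm e^{-k}):k\geq k_0\}$ of $\cR\cup\cB$.

\end{document}
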